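# The exact price of adaptation in anytime-valid detection of sparse anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We monitor $K$ Gaussian streams, of which an unknown fraction $K^{-\beta}$ have an unknown drift $\delta$. The optimal stopping time of an adaptive anytime-valid test was known to first order. We determine it down to its Gaussian fluctuations, with a matching lower bound for all sequential tests. Stopping requires Kullback–Leibler information
$$\ln(1/\alpha)+\ln(1+|\ln\delta|)+\kappa\ln\ln K,$$
where $\kappa=3/2$ for $1/2<\beta<3/4$ and $\kappa=1$ for $3/4<\beta<1$. The optimal test mixes polylogarithmically many likelihood ratios, attains the oracle's logarithmic growth, and runs in $O(K)$ operations per step. We also give a closed-form linear-time test martingale, answering a question of Pérez-Ortiz, Castro and Stoepker.

## 1. Setting and previous results

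Let $\theta=(\varepsilon,\delta)$. Under $P_\theta$, the indicators $A_1,\dots,A_K$ are i.i.d. Bernoulli$(\varepsilon)$, and given them, stream $i$ produces independent $N(\delta A_i,1)$ observations. Under $P_0$ all $A_i$ vanish. We embed the partial sums in continuous time as $S_i(t)=\delta A_it+B_i(t)$, with independent Brownian motions $B_i$. The likelihood ratio and the information at time $t$ are
$$\Lambda_t(\theta)=\prod_{i=1}^K\bigl(1-\varepsilon+\varepsilon e^{\delta S_i(t)-\delta^2t/2}\bigr),\qquad I_\theta(t)=\mathbb E_\theta\ln\Lambda_t(\theta).$$

A *level-$\alpha$ test* is a possibly randomized stopping time $\tau$ with $P_0(\tau<\infty)\le\alpha$. A *test martingale* is a nonnegative $P_0$-martingale $N$ with $N_0=1$. By Jensen's inequality it satisfies $\mathbb E_\theta\ln N_t\le I_\theta(t)$. Our tests use integer times only. Our lower bound also covers continuous monitoring.

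Throughout,
$$L=\ln K,\qquad a=\ln(1/\varepsilon)=\beta L,\qquad b=\ln\delta,\qquad v=\delta^2t.$$
The Ingster–Donoho–Jin boundary [2, 3] is $\rho=\rho(\beta)=\beta-\frac12$ for $\frac12<\beta\le\frac34$, and $\rho=(1-\sqrt{1-\beta})^2$ for $\frac34\le\beta<1$.

The best previous result for this problem is due to Pérez-Ortiz, Castro and Stoepker [1, Theorems 2.6 and 2.7]. It gives a test martingale $N$ with the following threshold property.

> **(T)** Fix $\alpha$, $\beta\in(\frac12,1)$, $T>0$ and an integer $t$. Let $\delta=\sqrt{2L/T}$, $t^\star=T\rho(\beta)$ and $K\to\infty$. Then the pair $\bigl(\mathbb E_\theta\ln N_t,\ P_\theta(\max_{n\le t}N_n\ge1/\alpha)\bigr)$ tends to $(0,0)$ if $t<t^\star$, and to $(\infty,1)$ if $t>t^\star$.

Their martingale uses an upper bound on $T$, mixes $K^{1/2+o(1)}$ likelihood ratios, and costs $K^{3/2+o(1)}$ operations per step. In [1, Section 4] they state that no discrete mixture can be cheaper, and ask whether any test martingale attains the threshold in $O(K)$ operations.

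First-order optimal delays are also known for the related change-point problem [6, 7, 8]. For one prespecified sample size, the lower-order cost of adaptation was studied by Ingster [4] and by Porter and Stewart [5]. Those results do not settle the sequential problem, where the error probability must also be shared over time. For a single stream, the cost $\ln\ln(1/\delta)$ of an unknown small drift is due to Farrell [9].

## 2. New results

All statements are for sufficiently large $K$. Let $G$ be the grid of parameters with
$$a\in L^{-1}\mathbb Z\cap[\ln2,2L],\qquad b\in L^{-2}\mathbb Z\cap[-2L,2L].$$
It has at most $10L^5$ points. Give them weights $p(\theta)\propto1/(1+|b|)$ with total mass $w=1/\ln L$. Following Robbins' method of mixtures [10], define the test martingale
$$M_t=1-w+\sum_{\theta\in G}p(\theta)\Lambda_t(\theta).$$
It depends only on $K$. Since $\sum_G(1+|b|)^{-1}=O(L^4\ln L)$,
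$$p(\theta)\ge\frac{c}{L^4(\ln L)^2(1+|b|)}\ge L^{-6}.\tag{1}$$
Let $\hat M$ be any adapted process with $M_t/2\le\hat M_t\le M_t$, such as $M$ itself or the fast version in Theorem 3. Our test is
$$\tau=\inf\{t\in\mathbb N:\hat M_t\ge1/\alpha\}.$$

Fix a compact interval $J$ contained in $(\frac12,\frac34)$ (**case I**) or in $(\frac34,1)$ (**case II**). Put
$$\psi(z)=(1+z)\ln(1+z)-z,\qquad s_\beta=\frac{\beta+\rho}{2\rho}.$$

* In case I, $s_\beta>2$. Set $\kappa=3/2$ and $\omega^2=2$.
* In case II, $s_\beta=\rho^{-1/2}\in(1,2)$. Set $\kappa=1$ and
$$c_\beta=\int_0^\infty\frac{\psi(z)}{z^{s_\beta+1}}\,dz,\qquad \omega^2=\frac1{c_\beta}\int_0^\infty\frac{(1+z)\ln^2(1+z)}{z^{s_\beta+1}}\,dz.$$

Let $\Theta=\{\theta:\beta\in J,\ 1/K\le\delta\le K\}$, equipped with the measure $d\lambda=d\beta\,db/(1+|b|)$. Define
$$x=x(\theta)=\ln(1/\alpha)+\ln(1+|b|)+\kappa\ln L,$$
and let $t_\theta(u)$ be the real time at which $I_\theta(t)=x+u\omega\sqrt x$. Let $\Phi$ be the standard normal distribution function.

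**Theorem 1 (optimal law of the stopping time).** Fix $J$ and $u\in\mathbb R$. The following hold uniformly in $\alpha\in[1/K,1/2]$.

**(a)** We have $P_0(\tau<\infty)\le2w\alpha\le\alpha$, and
$$\inf_{\theta\in\Theta}P_\theta\bigl(\tau\le\lceil t_\theta(u)\rceil\bigr)\ge\Phi(u)-o(1).$$

**(b)** Fix $\gamma>0$. For $K\ge K_0(J,u,\gamma)$, every test $\tau'$ with $\alpha':=P_0(\tau'<\infty)\le\alpha$ satisfies
$$P_\theta\bigl(\tau'\le t_\theta(u)\bigr)\le\alpha'+(1-\alpha')\Phi(u)+\gamma$$
for all $\theta\in\Theta$ outside a set of $\lambda$-measure at most $\exp\{-(\ln L)^{1/4}\}$.

**(c)** Uniformly on $\Theta$,
$$\delta^2t_\theta(u)=\begin{cases}2\rho L+\ln(2x)+u\sqrt{2/x}+O(1/x)&\text{in case I},\\[4pt] 2\rho L+\dfrac{2}{s_\beta(s_\beta-1)}\ln\dfrac{x\sqrt{4\pi\rho L}}{c_\beta}+o(1)&\text{in case II}.\end{cases}$$

The two bounds match, up to rounding to an integer time. Indeed, let the test also reject at time 1 on an independent coin toss of probability $(1-2w)\alpha$. It then still has level $\alpha$, and the bound in (a) becomes $\alpha+(1-\alpha)\Phi(u)-o(1)$.

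For example, with $\alpha$, $\delta$ and $\beta\in(\frac12,\frac34)$ fixed,
$$\delta^2t_\theta(u)=(2\beta-1)\ln K+\ln\ln\ln K+\ln3+\frac{2u+o(1)}{\sqrt{3\ln\ln K}}.$$
The first term corresponds to the threshold $t^\star$ in (T). An oracle that knows $\theta$ rejects with probability tending to one once $I_\theta(t)\to\infty$, however slowly (see Lemma 2). So the diverging term $\ln\ln\ln K$ is the price of adaptation.

The oracle also shows that (b) needs an exceptional set. That set is a vanishing fraction of any fixed rectangle of values $(\beta,\delta)$. It is also a vanishing fraction of any fixed rectangle of values $(\beta,T)$ in the scaling of (T), since such a rectangle has $\lambda$-measure of order $1/\ln L$.

**Theorem 2 (oracle growth at all times).** For all $\varepsilon\in[1/K,1/2]$, $\delta\in[1/K,K]$ and $t>0$,
$$\mathbb E_\theta\ln M_t\ge\Bigl(1-\frac{21}{\ln K}\Bigr)I_\theta(t)-6\ln\ln K.$$

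We count arithmetic, comparisons, $\exp$, $\ln$, rounding and array access as unit-cost operations.

**Theorem 3 (linear time).**

**(a)** For every $t$ and all data, a number $\hat M_t\in[e^{-K^{-1/3}}M_t,\,M_t]$ can be computed from $(S_i(t))_{i\le K}$ in $O(K)$ operations.

**(b)** Let $\zeta=1/(L\sqrt K)$. Then
$$W_t=\prod_{n=1}^t\prod_{i=1}^K\frac{1+\zeta\exp\{S_i(n)^2/(4n)\}}{1+\zeta\sqrt{2n/(2n-1)}\,\exp\{S_i(n-1)^2/(4n-2)\}}$$
is a test martingale that is updated exactly in $O(K)$ operations. Both $W$ and $M$ have property (T), for every $T>0$.

Thus $W$ answers the question in [1]. The mixture $M$ costs $O(KL^5)$ even by direct evaluation, so the claim in [1] about discrete mixtures is incorrect.

The results are asymptotic, and the grid is not tuned for moderate $K$. Theorem 1 excludes the transition point $\beta=3/4$, while Theorems 2 and 3 include it.

## 3. The information function

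In the proof of Theorem 1, the constants $c,C>0$ depend only on $J$ and $u$. For one stream write
$$Y=\delta S(t)-v/2-a,\qquad U=e^Y,\qquad f=1-\varepsilon+U.$$
Then $I_\theta(t)=KD$, where $D=D(\varepsilon,v)=\mathbb E_0f\ln f=\mathbb E_0\psi(f-1)$. We will use the following monotonicity.

> **(M)** If $\varepsilon'\le\varepsilon$ and $\delta'\le\delta$, the two models can be coupled so that every $S_i(t)$ is at least as large under $\theta$ as under $\theta'$. Every $\Lambda_t(\cdot)$, and hence $M_t$, is increasing in each $S_i(t)$.

**Lemma 1.** For $\varepsilon\le1/2$, the function $D$ increases strictly from $0$ to $\infty$ in $v$, and
$$0\le\varepsilon\,\partial_\varepsilon D\le4D,\qquad v\,\partial_vD\le(9+8a)D.$$

*Proof.* We have
$$\psi(z)=z^2\int_0^1\frac{1-y}{1+yz}\,dy,\qquad z\psi'(z)=z^2\int_0^1\frac{dy}{1+yz}.$$
For $z\ge0$ the factor $1/(1+yz)$ decreases in $y$, so $2\psi(z)\ge z\psi'(z)\ge z^2/(1+z)$. For $-\frac12\le z\le0$ that factor lies in $[1,2]$. Hence, for all $z\ge-\frac12$, both $z\psi'(z)$ and $z^2/(1+z)$ lie in $[0,4\psi(z)]$. Since $f-1$ is proportional to $\varepsilon$, the bounds on $\varepsilon\,\partial_\varepsilon D$ follow.

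Under $P_0$, and with $v$ as the time variable, $df=U\,dB$. Itô's formula and the identity $U=\varepsilon f+(1-\varepsilon)(f-1)$ give
$$\partial_vD=\tfrac12\mathbb E_0\frac{U^2}f=\tfrac12\varepsilon^2+\tfrac12(1-\varepsilon)^2\,\mathbb E_0\frac{(f-1)^2}f .$$
Thus $\varepsilon^2/2\le\partial_vD\le\varepsilon^2/2+2D$. It follows that $D\ge\varepsilon^2v/2$ and $v\,\partial_vD\le(1+2v)D$. This settles $v\le4(a+1)$.

For larger $v$, use $f\ge1-\varepsilon$ on a normal stream and $f\ge U$ on an anomalous one. This gives $D\ge\varepsilon(v/2-a-1)\ge\varepsilon v/4$. Also $U\le f$ gives $\partial_vD\le\varepsilon/2$. Hence $v\,\partial_vD\le2D$. ∎

**Proof of Theorem 2.** Choose $\theta'\in G$ with $b'\in[b-L^{-2},b]$ and $a'\in[a,a+L^{-1}]$. Apply Lemma 1, changing first $b$ and then $a$:
$$\ln\frac{I_\theta(t)}{I_{\theta'}(t)}\le\frac{18+16L}{L^2}+\frac4L\le\frac{21}L.$$
By (1) and (M),
$$\mathbb E_\theta\ln M_t+6\ln L\ge\mathbb E_\theta\ln\Lambda_t(\theta')\ge I_{\theta'}(t)\ge(1-21/L)I_\theta(t).\qquad∎$$

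We now need finer estimates near the boundary. Put
$$s=\frac av+\frac12,\qquad m=\frac{e^{-s^2v/2}}{\sqrt{2\pi v}}.$$
Under $P_0$ we have $Y\sim N(-sv,v)$. Therefore
$$Y\text{ has density }m\,e^{-sy-y^2/(2v)},\qquad\mathbb E_0U^k=e^{vk(k/2-s)}.\tag{2}$$

**Lemma 2.** Uniformly for $\beta\in J$ and $|v-2\rho L|\le L^{1/3}$, the information $I=I_\theta(t)$ satisfies the following.

* In case I, $I=\frac12K\,\mathbb E_0U^2\,(1+O(K^{-c}))$, and $K\,\mathbb E_0U^2=e^{v-2\rho L}$.
* In case II, $I\sim c_\beta Km$, and $Km\sim(4\pi\rho L)^{-1/2}\exp\{\frac12s_\beta(s_\beta-1)(v-2\rho L)\}$.
* In both cases, if $I\to\infty$, then $(\ln\Lambda_t(\theta)-I)/(\omega\sqrt I)$ converges in law to $N(0,1)$ under $P_\theta$.

Calculations of this kind go back to [2].

*Proof.* Note that $s=s_\beta+o(1)$. For $j=2,3$ let $F_j(z)=(1+z)|\ln(1+z)|^j$, so that $\mathbb E_\theta|\ln f|^j=\mathbb E_0F_j(U-\varepsilon)$.

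*Case I.* Choose $k\in(2,3]$ with $k/2+1<\min_Js_\beta$. By (2), $\mathbb E_0U^2=\varepsilon^2e^v$ and
$$\mathbb E_0U^k/\mathbb E_0U^2=e^{v(k-2)(k/2+1-s)}\le K^{-c}.$$
On $z\ge-\frac12$, each of $|\psi(z)-z^2/2|$, $|F_2(z)-z^2|$ and $F_3(z)$ is at most $C|z|^k$. Moreover,
$$\mathbb E_0(U-\varepsilon)^2=(1-e^{-v})\mathbb E_0U^2,\qquad\mathbb E_0|U-\varepsilon|^k\le2\mathbb E_0U^k.$$
This proves the formula for $I$, together with
$$\mathbb E_\theta\ln^2f\sim\omega^2D,\qquad\mathbb E_\theta|\ln f|^3=O(D).\tag{3}$$

*Case II.* Consider $s^2v/2=(a+v/2)^2/(2v)$ as a function of $v$. At $v=2\rho L$ it equals $L$ and has derivative $-s_\beta(s_\beta-1)/2$. Its second derivative is $O(1/L)$ in our range. Taylor's formula gives the expression for $Km$. In particular $m=K^{-1+o(1)}$.

Let $F\in\{\psi,F_2,F_3\}$. The event $U\le\varepsilon$ contributes $O(\varepsilon^2)=o(m)$ to $\mathbb E_0F(U-\varepsilon)$. For $e^y>\varepsilon$,
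$$F(e^y-\varepsilon)\le F(e^y)\le C\min\{e^{2y},\,e^y(1+|y|)^3\}.$$
Since $s$ stays in a compact subset of $(1,2)$, (2) and dominated convergence give
$$\mathbb E_0F(U-\varepsilon)\sim m\int_0^\infty F(z)z^{-s_\beta-1}\,dz.$$
Uniformity follows by passing to subsequences along which $\beta$ converges. This proves the formula for $I$, and again (3).

In both cases $D\to0$, so $\operatorname{Var}_\theta(\ln f)\sim\omega^2D$. By (3), the Lyapunov ratio of the i.i.d. sum $\ln\Lambda_t(\theta)$ is $O(I^{-1/2})$. The central limit theorem follows. ∎

**Proof of Theorem 1(c).** At $v=2\rho L\pm L^{1/3}$, Lemma 2 gives $\pm\ln I\ge cL^{1/3}$. Also
$$\tfrac12\ln L\le x+u\omega\sqrt x\le2L.$$
By monotonicity in $v$, Lemma 2 applies whenever $I\in[\frac12\ln L,2L]$. Inverting its formulas gives (c). ∎

In particular,
$$\delta^2t_\theta(u)=2\rho L+O(\ln L).\tag{4}$$

## 4. Proof of Theorem 1(a)

We bound the prior mass of a Kullback–Leibler neighbourhood of $\theta$, a standard device for mixtures [11]. Here the neighbourhood is a thin curved strip in the $(\beta,b)$ plane. Up to powers of $I$, its width is $L^{-1}$, and its length is $L^{-1/2}$ in case I and $1$ in case II. This is the origin of $\kappa$.

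**Lemma 3.** Let $\beta\in J$, $|b|\le L+1$ and $I=I_\theta(t)\in[\frac12\ln L,2L]$. Then
$$\ln M_t\ge\ln\Lambda_t(\theta)-\kappa\ln L-\ln(1+|b|)-C\ln I+Z,$$
where $\mathbb E_\theta|Z|\le C$.

*Proof.* Put $\eta=I^{-1/2}$. Let $(y_0,r)=(3v/2-a,\sqrt v)$ in case I, and $(y_0,r)=(0,1)$ in case II. Primes denote quantities for another parameter $\theta'$ at the same time $t$. If $\delta'=(1+d)\delta$, direct substitution gives
$$Y'-Y=d\,(Y-y_0)+H(d)-a',\qquad H(d):=a+d\,(y_0+a-v/2)-d^2v/2.$$
Define
$$\mathcal N=\{\theta'\in G:\ |d|\le\eta/r,\ |a'-H(d)|\le\eta\}.$$

*Mass of $\mathcal N$.* For $|d|\le\eta/r$ we have $H(d)=a+o(L)$ and $b'=b+o(1)$, so the strip lies within the range of the grid. Since $\eta/r\ge c/L$, there are at least $cL^2\eta/r$ admissible values of $b'$. Each has at least $\eta L$ admissible values of $a'$. By (1) and $rL\le CL^\kappa$,
$$p(\mathcal N)\ge\frac{c\,\eta^2}{L^\kappa(\ln L)^2(1+|b|)}.\tag{5}$$

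*Divergence on $\mathcal N$.* For $\theta'\in\mathcal N$ we have $|Y'-Y|\le\eta\Xi$, where $\Xi=1+|Y-y_0|/r$. Bound the Kullback–Leibler divergence by the $\chi^2$ divergence, and use $f'\ge(1+U')/2$:
$$\mathbb E_0f\ln\frac f{f'}\le\mathbb E_0\frac{(f-f')^2}{f'}\le4\,\mathbb E_0\frac{(U-U')^2}{1+U'}+4(\varepsilon-\varepsilon')^2.$$
The last term is at most $K^{-2\beta+o(1)}=o(1/K)$. For the first term, $|U-U'|\le U\eta\Xi e^{\eta\Xi}$ and $1+U'\ge e^{-\eta\Xi}(1+U)$. So it is at most
$$4\eta^2\,\mathbb E_0\bigl[\Xi^2e^{3\eta\Xi}\min(U,U^2)\bigr].$$

In case I, $(Y-y_0)/r$ is standard normal under the measure with $P_0$-density $U^2/\mathbb E_0U^2$. The expectation is therefore at most $C\,\mathbb E_0U^2$. In case II, by (2) and $\eta\to0$, it is at most
$$m\int(1+|y|)^2e^{3\eta(1+|y|)}\min(e^y,e^{2y})e^{-sy}\,dy\le Cm.$$
In both cases Lemma 2 yields
$$K\,\mathbb E_0f\ln(f/f')\le C\eta^2I+o(1)\le C.\tag{6}$$

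*Conclusion.* Let
$$\bar\Lambda=\frac1{p(\mathcal N)}\sum_{\theta'\in\mathcal N}p(\theta')\Lambda_t(\theta'),\qquad Z=\ln\frac{\bar\Lambda}{\Lambda_t(\theta)}.$$
Then $\mathbb E_\theta e^Z=1$, so $\mathbb E_\theta Z^+\le1$. Jensen's inequality and (6) give $\mathbb E_\theta Z\ge-C$. Hence $\mathbb E_\theta|Z|\le C$. The lemma follows from $M_t\ge p(\mathcal N)\bar\Lambda$, (5) and $\ln L\le2I$. ∎

We now prove (a). The process $(M_t-1+w)/w$ is a test martingale, and it is at least $1/(2w\alpha)$ when $M_t\ge1/\alpha$. Ville's inequality gives $P_0(\tau<\infty)\le2w\alpha$.

Let $n=\lceil t_\theta(u)\rceil$, $\tilde\delta=\delta\sqrt{t_\theta(u)/n}$ and $\tilde\theta=(\varepsilon,\tilde\delta)$. Then $I_{\tilde\theta}(n)=x+u\omega\sqrt x$, with $x=x(\theta)$. If $t_\theta(u)\ge1$, then $\tilde\delta\in[\delta/\sqrt2,\delta]$. Otherwise $n=1$, and $\tilde\delta\in[1,\delta]$ by (4). Either way, $|\ln\tilde\delta|\le|b|+1$.

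By (M), and then Lemma 3 at $\tilde\theta$,
$$P_\theta(\tau\le n)\ge P_{\tilde\theta}(M_n\ge2/\alpha)\ge P_{\tilde\theta}\bigl(\ln\Lambda_n(\tilde\theta)+Z\ge x+C\ln x\bigr).$$
Both $Z$ and $\ln x$ are $o(\sqrt x)$ in probability. By Lemma 2 the right side is $\Phi(u)+o(1)$, uniformly. ∎

## 5. Proof of Theorem 1(b)

We use Ingster's truncated second moment method [2] and average over nearly orthogonal alternatives, as in [4, 12]. Each likelihood ratio is evaluated at its own critical time. A correlation inequality then controls the truncation precisely enough to give the exact limit.

**Step 1: truncation.** For $\theta\in\Theta$, evaluate all quantities at $t=t_\theta(u)$, and write $\Lambda_\theta=\Lambda_t(\theta)$. Let $\sigma=\min(s,2)$. Then $\sigma\ge1+c_0$ for some $c_0=c_0(J)>0$. By (2) and Lemma 2,
$$K\,\mathbb E_0U^\sigma\le CI\sqrt L\le L^2.\tag{7}$$
Let $R=L^{3/c_0}$, let $U_i$ be the value of $U$ for stream $i$, and define
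$$\tilde f_i=1-\varepsilon+\min(U_i,R),\qquad\tilde\Lambda_\theta=\prod_i\tilde f_i,\qquad X_\theta=\min\bigl(\tilde\Lambda_\theta,\ e^{x-x^{1/3}}\bigr).$$
Thus $X_\theta\le\Lambda_\theta$. By (7),
$$P_\theta(\max_iU_i>R)\le K\,\mathbb E_0[f;U>R]\le2KR^{1-\sigma}\mathbb E_0U^\sigma\le2/L.$$
Since $\mathbb E_0X_\theta=\mathbb E_\theta[X_\theta/\Lambda_\theta]$, we obtain
$$P_\theta(\ln\Lambda_\theta\le x-x^{1/3})-2/L\ \le\ \mathbb E_0X_\theta\ \le\ P_\theta(\ln\Lambda_\theta\le x)+e^{-x^{1/3}}.$$
Lemma 2 now gives, uniformly on $\Theta$,
$$\mathbb E_0X_\theta=1-\Phi(u)+o(1).\tag{8}$$

**Step 2: reduction to a variance bound.** By a change of measure,
$$P_\theta(\tau'\le t)=\mathbb E_0[\Lambda_\theta;\tau'\le t]\le1-\mathbb E_0X_\theta+\mathbb E_0[X_\theta;\tau'<\infty].$$
Let $\mathcal B\subset\Theta$ be the set where the inequality in (b) fails, and suppose that $\lambda(\mathcal B)>\exp\{-(\ln L)^{1/4}\}$. Let $\nu$ be the normalized restriction of $\lambda$ to $\mathcal B$, and put $X=\int X_\theta\,d\nu$.

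By Cauchy–Schwarz, $\mathbb E_0[X;\tau'<\infty]\le\alpha'\mathbb E_0X+\sqrt{\alpha\operatorname{Var}_0X}$. With (8), this gives
$$\int P_\theta\bigl(\tau'\le t_\theta(u)\bigr)\,d\nu\le\alpha'+(1-\alpha')\Phi(u)+o(1)+\sqrt{\alpha\operatorname{Var}_0X}.$$
To contradict the definition of $\mathcal B$, it suffices to show that $\alpha\operatorname{Var}_0X\to0$, uniformly in $\mathcal B$.

**Step 3: far pairs.** Primes now refer to a second parameter $\theta'$ at its own time $t'=t_{\theta'}(u)$. Put $\Delta^2=\operatorname{Var}_0(\sigma Y-\sigma'Y')$. Call the pair *far* if $\Delta^2\ge8\ln(RL^3)$, and *near* otherwise.

Since $1\le\sigma\le2$, we have $\min(U,R)\le R^{1/2}U^{\sigma/2}$. Since $(Y,Y')$ is jointly Gaussian,
$$\operatorname{Cov}_0(\tilde f,\tilde f')\le R\,\mathbb E_0\bigl[U^{\sigma/2}U'^{\sigma'/2}\bigr]=R\sqrt{\mathbb E_0U^\sigma\,\mathbb E_0U'^{\sigma'}}\;e^{-\Delta^2/8}.$$
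For a far pair this is at most $1/(KL)$, by (7). The streams are independent and $\mathbb E_0\tilde f,\ \mathbb E_0\tilde f'\le1$, so
$$\operatorname{Cov}_0(\tilde\Lambda_\theta,\tilde\Lambda_{\theta'})\le\Bigl(1+\frac1{KL}\Bigr)^K-1\le\frac2L.$$

We transfer this bound to $X_\theta$ by a covariance comparison familiar from Newman [13]. Harris's inequality [14] says that bounded, coordinatewise nondecreasing functions of independent real random variables have nonnegative covariance. For $t\le t'$, the four variables
$$X_\theta,\qquad\tilde\Lambda_\theta-X_\theta,\qquad X_{\theta'},\qquad\tilde\Lambda_{\theta'}-X_{\theta'}$$
are such functions of the independent variables $S_i(t)$ and $S_i(t')-S_i(t)$. So $\operatorname{Cov}_0(\tilde\Lambda_\theta,\tilde\Lambda_{\theta'})$ is a sum of four nonnegative covariances, and
$$\operatorname{Cov}_0(X_\theta,X_{\theta'})\le2/L\quad\text{for far pairs.}\tag{9}$$

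**Step 4: near pairs.** Let $h=(\ln L)/L$. For $t\le t'$,
$$\Delta^2=v\,(\sigma-\sigma'\delta'/\delta)^2+\sigma'^2v'\,(1-t/t'),$$
and $v,v'\ge cL$. Hence every near pair, in either order, satisfies $|\ln t-\ln t'|\le Ch$. In case I we have $\sigma=\sigma'=2$, so it also satisfies $|b-b'|\le C\sqrt h$.

By (4), $\ln t=\ln(2L\rho(\beta))-2b+O(h)$. Near pairs therefore satisfy
$$\Bigl|2(b'-b)-\ln\frac{\rho(\beta')}{\rho(\beta)}\Bigr|\le Ch.$$
Given $\theta$ and $\beta'$, this confines $b'$ to an interval of length $Ch$ within distance $C$ of $b$. In case I, together with $|b-b'|\le C\sqrt h$, it also forces $|\beta'-\beta|\le C\sqrt h$. In both cases,
$$\lambda\{\theta':\theta'\text{ is near }\theta\}\le\frac{Ch^\kappa}{1+|b|}.\tag{10}$$
For any pair, $\mathbb E_0X_{\theta'}\le1$ gives
$$\alpha\operatorname{Cov}_0(X_\theta,X_{\theta'})\le\alpha e^{x-x^{1/3}}=(1+|b|)L^\kappa e^{-x^{1/3}}.\tag{11}$$

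Combining (9)–(11) with $x\ge\ln L$, we get
$$\alpha\operatorname{Var}_0X\le\frac2L+C(\ln L)^{3/2}\exp\bigl\{(\ln L)^{1/4}-(\ln L)^{1/3}\bigr\}\longrightarrow0.\qquad∎$$

## 6. Proof of Theorem 3

### Part (a)

For $\theta\in G$, put $y=\delta S-v/2$ and $g(y)=\ln(1-\varepsilon+\varepsilon e^y)$, so that $\ln\Lambda_t(\theta)=\sum_ig(y_i)$. We have $0\le g''\le1/4$. Since $K^{-2}\le\varepsilon\le1/2$, the function $g$ is within $K^{-2}$ of an affine function on each side of the *window* $|y|\le4L$.

Call a partition of the $S$-axis into intervals *fine for $\theta$* if every cell whose interior meets the window has length at most $K^{-2/3}$ in the variable $y$. Given such a partition, replace each $S_i(t)$ by the mean of the data in its cell. By convexity and the bounds above, $\sum_ig(y_i)$ decreases by an amount in $[0,K^{-1/3}]$. The new sum depends only on the cell counts and cell means.

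Two partitions suffice for all of $G$. Recall that $K^{-2}\le\delta\le K^2$ on $G$.

*Grid points with $v\le L^4$.* Let $h=K^{-3/4}$, and cut at $\pm K^{-3}e^{jh}$ for $0\le j\le\lceil6L/h\rceil$. The central cell has $y$-length at most $2/K$. The unbounded cells have $|\delta S|\ge K$ and miss the window. Any other cell meeting the window contains a point with $|\delta S|\le L^4$, so its $y$-length is at most $2hL^4\le K^{-2/3}$. A point is located using one logarithm and one rounding.

*Grid points with $v>L^4$.* The window is $S\in\frac{\delta t}2[1-8L/v,\,1+8L/v]$. On it, $|\ln(2S/t)-b|\le9L^{-3}$. The values of $b$ are $L^{-2}$ apart, so these windows are disjoint. Cut each into $\lceil8LK^{2/3}\rceil$ equal cells, and take the complementary intervals as further cells. A positive $S$ is located in $O(1)$ operations by rounding $L^2\ln(2S/t)$ and comparing with the nearest window. Nonpositive points lie in the leftmost cell.

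Computing all counts and means costs $O(K)$. Each partition has $O(L^4K^{3/4})$ cells, so evaluating all the grid terms costs $O(L^9K^{3/4})=o(K)$. Substituting them into the definition of $M_t$ gives $\hat M_t$. ∎

### Part (b)

For one stream, put $V_n=\exp\{S(n)^2/(4n)\}$ and $V_0=0$. A Gaussian integral shows that each denominator in $W_t$ is the conditional $P_0$-expectation of its numerator given the past. So $W$ is a test martingale, and its update clearly costs $O(K)$. Write $W_t=\prod_iW_{i,t}$, and work in the regime of (T).

*Normal streams.* Use $\ln(1+z)\le z$ in the denominators and $\ln(1+z)\ge z-\min(z,z^2)$ in the numerators. Under $P_0$ every $V_n$ with $n\ge1$ has the law of $V_1$, so
$$\mathbb E_0\ln W_{i,t}\ge-t\,\mathbb E_0\min(\zeta V_1,\zeta^2V_1^2)\ge-Ct\zeta^2\sqrt L=-o(1/K).$$
The second inequality follows by splitting the Gaussian integral at $\zeta V_1=1$.

Given the $A_i$, the product $W^0$ of $W_{i,t}$ over the normal streams has mean one. Thus $\mathbb E\ln W^0\to0$ and $\mathbb E[W^0-1-\ln W^0]\to0$. It follows that $W^0\to1$ in probability.

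*Anomalous streams.* Let $q=1/(2n-1)$. For $n\ge2$, the weighted AM–GM inequality gives
$$\sqrt{\tfrac{2n}{2n-1}}\;e^{S(n-1)^2/(4n-2)}=\sqrt{1+q}\;V_{n-1}^{1-q}\le2^qV_{n-1}^{1-q}\le V_{n-1}+2.$$
The final bound also holds for $n=1$. So the $n$th denominator is at most $(1+\zeta V_{n-1})(1+2\zeta)$. Telescoping gives
$$\ln W_{i,t}\ge\ln(1+\zeta V_t)-2\zeta t.\tag{12}$$
Summed over anomalous streams, the terms $2\zeta t$ have expectation $2K\varepsilon\zeta t\to0$. In particular, $\mathbb E_\theta\ln W_t\ge-o(1)$.

*The case $t>t^\star$.* Put $r=t/T>\rho(\beta)$ and $\xi=\min(4r,1)$. The number of anomalous streams with $S_i(t)\ge\sqrt{2\xi Lt}$ is binomial with mean
$$K^{1-\beta-(\sqrt\xi-\sqrt r)_+^2+o(1)}.$$
For each of them, $\ln(1+\zeta V_t)\ge K^{(\xi-1)/2+o(1)}$. The sum of these two exponents is $r-\beta+\frac12$ if $r<\frac14$, and $1-\beta-(1-\sqrt r)_+^2$ otherwise. It is positive because $r>\rho(\beta)$. Since $\xi\le1$, the binomial mean also diverges.

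By (12), $\ln W_t\ge K^c$ for some $c>0$, both in expectation and with probability tending to one. This proves the claim for $W$, and it shows that $I_\theta(t)\ge K^c$.

For $M$, Theorem 2 now gives the stronger conclusion $\mathbb E_\theta\ln M_t\sim I_\theta(t)$. The rejection probability tends to one by Theorem 1(a), because $t_\theta(u)\to t^\star$ for every $u$. If $\beta=3/4$, first increase $\beta$ slightly and use (M).

*The case $t<t^\star$.* Lemma 2 and the monotonicity in Lemma 1 give $I_\theta(t)\to0$. (If $\beta=3/4$, first decrease $\beta$ slightly.) The expected logarithms of $W_t$ and $M_t$ are at most $I_\theta(t)$. They are at least $-o(1)$ and $\ln(1-w)$ respectively, so both tend to zero.

Under $P_0$, both $W_n$ and $M_n$ tend to one in probability for each $n\le t$. For $W$ this was shown above, and for $M$ it follows from $\mathbb E_0|M_n-1|\le2w$. By Pinsker's inequality the same holds under $P_\theta$. Both rejection probabilities therefore tend to zero. ∎
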